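\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}
\newtheorem*{rmk}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}

\title{On Abel-Jacobi Invariants of Lagrangian Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $Z$ be a homologically trivial combination of Lagrangian subvarieties of a projective hyper-Kähler manifold. We prove that, up to torsion, its Abel-Jacobi invariant lies in a fixed abelian subvariety of the intermediate Jacobian, built from factors of the Kuga-Satake variety. Its higher Abel-Jacobi invariants also satisfy the coniveau condition expected of an algebraically trivial cycle. On a Mumford-Tate general manifold they are of Tate type, unless the Albanese variety of a component has a Kuga-Satake factor. The Bloch-Beilinson and generalized Hodge conjectures then imply that homological and algebraic equivalence agree for Lagrangian cycles with rational coefficients. For generalized Kummer varieties of abelian surfaces of Picard number one we prove a Jacobi inversion theorem, so that our bound on the Abel-Jacobi image is attained.
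\end{abstract}

\section{Introduction}

Throughout, $X$ is a projective hyper-Kähler manifold of dimension $2n$ with symplectic form $\sigma$. We write $T\subset H^2(X,\Q)$ for the smallest Hodge substructure whose complexification contains $\sigma$, and $KS(X)$ for the Kuga-Satake variety of $T$.

\begin{defi}
A \emph{Lagrangian cycle} is an integral combination $Z=\sum m_iZ_i$ of possibly singular Lagrangian subvarieties of $X$. We denote by $L_i$ a desingularization of $Z_i$, and by $j:L=\bigsqcup L_i\to X$ the natural map.
\end{defi}

Voisin conjectured in~\cite{Voisin} that cohomologous \emph{constant cycle} Lagrangian subvarieties have the same class in $CH^n(X)_\Q$. Bai~\cite{Bai} asked what remains true for other Lagrangian subvarieties. He considered families $(L_b)_{b\in B}$ which are complete, in the sense that $\sigma$ identifies $T_{B,b}$ with $H^{1,0}(L_b)$. He proved that the Abel-Jacobi map of such a family is trivial if $H^1(L_b)$ has maximal variation, and he found families on generalized Kummer varieties for which it is not trivial.

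The members of a family are algebraically equivalent from the outset. Two arbitrary cohomologous Lagrangian subvarieties need not move at all, and the infinitesimal method of~\cite{Bai} does not compare them.

\begin{prob}\label{P1}
Let $Z$ be a homologically trivial Lagrangian cycle. Is a multiple of $Z$ algebraically equivalent to zero? When is it rationally equivalent to zero?
\end{prob}

Negative answers to such questions are usually obtained from the Abel-Jacobi map $\Phi:CH^n(X)_{hom}\to J^{2n-1}(X)$ or from its higher analogues.

\begin{prob}\label{P2}
Which Abel-Jacobi invariants, classical or higher, can a Lagrangian cycle have?
\end{prob}

We treat Problem~\ref{P2} with no assumption on the deformations or the singularities of the $Z_i$. Let $J_{Lag}(X)\subset J^{2n-1}(X)$ be the subtorus attached to the Hodge substructure
\[
Q_1=\{\gamma\in H^{2n-1}(X,\Q):\ a\cup b\cup\gamma=0\text{ for all }a,b\in T\}.
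\]

\begin{thm}\label{T1}
The torus $J_{Lag}(X)$ is an abelian variety, isogenous to an abelian subvariety of a power of $KS(X)$. Let $Z$ be a homologically trivial Lagrangian cycle.\\
(a) A nonzero multiple of $\Phi(Z)$ lies in $J_{Lag}(X)$.\\
(b) If $j^*:H^{2n-1}(X,\Q)\to H^{2n-1}(L,\Q)$ is zero, then $\Phi(Z)$ is torsion. This is the case if $\Hom(\Alb(L_i),KS(X))=0$ for all $i$.
\end{thm}

The Hodge structure $Q_1$ has level at most $1$. Hence the method of Griffiths~\cite{Griffiths} can never show that a Lagrangian cycle has infinite order modulo algebraic equivalence.

The higher invariants are defined by letting the pair $(X,Z)$ vary.

\begin{defi}
Let $M$ be a smooth connected quasi-projective variety. A \emph{family of Lagrangian cycles} over $M$ consists of a smooth projective family $f:\mathcal X\to M$ of hyper-Kähler manifolds of dimension $2n$, a smooth projective morphism $p:\mathcal L\to M$ of relative dimension $n$, an $M$-morphism $j:\mathcal L\to\mathcal X$ which pulls back the symplectic form of each fiber to zero, and a locally constant function $m:\mathcal L\to\mathbb Z$. We put $\mathcal Z=j_*(m[\mathcal L])$.
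\end{defi}

Spreading out a Lagrangian cycle over its field of definition gives such a family. Any decomposition $Rf_*\Q\cong\bigoplus R^if_*\Q[-i]$ in the derived category of mixed Hodge modules splits the absolute Hodge class $z\in H^{2n}_{\mathcal H}(\mathcal X,\Q(n))$ of $\mathcal Z$ into components
\[
z_k\in\Ext^k_{MHM(M)}(\Q,R^{2n-k}f_*\Q(n)),\qquad k\geq0.
\]
These are the higher Abel-Jacobi invariants of Asakura and Saito~\cite{Asakura,SaitoArith}. The first nonzero one is independent of the decomposition.

\begin{thm}\label{T2}
Let $\mathcal Z$ be a family of homologically trivial Lagrangian cycles. For a suitable decomposition of $Rf_*\Q$, every $z_k$ takes its values in a subvariation $\mathcal P_k\subset R^{2n-k}f_*\Q$ of Hodge coniveau at least $n-k$. If the fibers of $p$ have no nonzero holomorphic $1$-forms, then $z=0$.
\end{thm}

Coniveau $n-k$ in degree $2n-k$ is the condition expected to characterize algebraically trivial cycles~\cite{JannsenEq}. For rational equivalence, the Kuga-Satake variety is again the source of obstructions.

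\begin{thm}\label{T3}
In Theorem~\ref{T2}, assume that one fiber $(X,Z)$ satisfies the following condition.
\begin{quote}
$(*)$ The Hodge group of $T$ is $SO(T)$, $\dim T\geq5$, and $\Hom(\Alb(L_i),KS(X))=0$ for all $i$.
\end{quote}
Then all the $\mathcal P_k$ consist of Hodge classes. If moreover $\dim X\leq6$, or the very general fiber of $f$ satisfies the Hodge conjecture, then $z$ vanishes over a dense Zariski open subset of $M$.
\end{thm}

Given the first two requirements of $(*)$, the third holds as soon as $h^{1,0}(L_i)<2^{\lfloor(\dim T-3)/2\rfloor}$ for all $i$. This bound is $512$ for a very general polarized manifold of $K3^{[n]}$ type with $n\geq2$. The Corollary of~\cite{Bai} treats, under the same bound, the invariant $z_1$ of a complete family.

We do not solve Problem~\ref{P1} unconditionally. The same method does show what the general conjectures on algebraic cycles force the answer to be.

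\begin{prop}\label{Chow}
Assume the Bloch-Beilinson conjecture and the generalized Hodge conjecture. Then every homologically trivial Lagrangian cycle $Z$ has a nonzero multiple which is algebraically equivalent to zero. If $(*)$ holds, or if $H^{1,0}(L)=0$, then $Z=0$ in $CH^n(X)_\Q$.
\end{prop}

Thus on a general $X$ the constant cycle hypothesis in Voisin's conjecture should be needed only in the presence of Kuga-Satake factors. Our last result is unconditional, and shows that $J_{Lag}(X)$ cannot be replaced by a smaller torus in Theorem~\ref{T1}.

\begin{thm}\label{T4}
Let $X=K_n(A)$, $n\geq2$, be the generalized Kummer variety of an abelian surface of Picard number $1$. Then $J_{Lag}(X)\neq0$, and each of its points is the Abel-Jacobi invariant of an algebraically trivial Lagrangian cycle. For a torsion point, the cycle can be chosen with constant cycle components.
\end{thm}

The starting point is the fact, used in~\cite{Voisin}, that $T$ restricts to zero on a Lagrangian subvariety. A secondary class with coefficients in $H^1(L)$ survives. Its derivative is the contraction map of~\cite{Bai}, and classes of this kind detect constant cycle subvarieties in~\cite{Huybrechts,Huang}. We use all the powers of this class. This extends to every order, and to cycles which do not move, Bai's formula~\cite[Lemma 1.1]{Bai} for the product of $\sigma$ with the differential of the Abel-Jacobi map.

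Theorem~\ref{T2} is proved in Section~\ref{S1}, and Theorems~\ref{T1} and~\ref{T3} in Section~\ref{S2}. Section~\ref{S3} contains the proof of Proposition~\ref{Chow}, and Section~\ref{S4} that of Theorem~\ref{T4}.

\section{A Decomposition}\label{S1}

Cohomology has rational coefficients unless otherwise indicated. Let $Z$ be a Lagrangian cycle. The kernel of $j^*$ on $H^2(X)$ is a Hodge substructure whose complexification contains $\sigma$, so $j^*T=0$. Write $T^k$ for the span of the products of $k$ elements of $T$. For $k\geq1$ we define Hodge structures
\begin{align*}
N_k&=\mathrm{Im}\big(H^1(L)^{\otimes k}\xrightarrow{\cup}H^k(L)\xrightarrow{j_*}H^{2n+k}(X)\big),\\
P_k&=\{\gamma\in H^{2n-k}(X):\ T^k\gamma\subset N_k\},\\
Q_k&=\{\gamma\in H^{2n-k}(X):\ T^{k+1}\gamma=0\}.
\end{align*}
The projection formula gives $T\cdot N_k=0$, hence $P_k\subset Q_k$.

\begin{lmm}\label{Types}
If $Q_k^{a,b}\neq0$, then $n-k\leq a,b\leq n$. If $P_k^{a,b}\neq0$, then $N_k^{2n-a,2n-b}\neq0$.
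\end{lmm}
\begin{proof}
For $a\leq n$, the bundle isomorphism $\sigma^{n-a}:\Omega_X^a\to\Omega_X^{2n-a}$ shows that $\sigma^{n-a}$ is injective on $H^{a,b}(X)$ for every $b$. By conjugation, $\bar\sigma^{n-b}$ is injective on $H^{a,b}(X)$ for $b\leq n$ and every $a$. Let $0\neq\gamma\in Q_k^{a,b}$. Since $\sigma^{k+1}\gamma=\bar\sigma^{k+1}\gamma=0$, we have $a,b\geq n-k$. As $a+b=2n-k$, we also have $a,b\leq n$. The class $\sigma^{n-a}\bar\sigma^{n-b}\gamma$ is therefore nonzero, of type $(2n-a,2n-b)$. Since $(n-a)+(n-b)=k$, it lies in $N_{k,\C}$ if $\gamma\in P_{k,\C}$.
\end{proof}

Now consider a family of Lagrangian cycles. We work in $D=D^bMHM(M)$, with degrees normalized so that variations of Hodge structure lie in degree $0$. For $g:\mathcal Y\to M$ smooth and projective, put $R_{\mathcal Y}=Rg_*\Q$, so that $H^i_{\mathcal H}(\mathcal Y,\Q(r))=\Hom_D(\Q,R_{\mathcal Y}(r)[i])$. We use the following facts~\cite{Saito,SaitoArith}.
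\begin{itemize}
\item There is a \emph{decomposition} of $R_{\mathcal Y}$, that is, an isomorphism $R_{\mathcal Y}\cong\bigoplus R^ig_*\Q[-i]$ inducing the identity on cohomology objects.
\item Polarizable variations of Hodge structure form a semisimple category. They are dualizable in $D$, and tensoring with one of them is exact.
\item There are cup products, pull-backs and Gysin morphisms. They satisfy the projection formula and are compatible with cycle classes. When $M$ is a point and $z_0=0$, the class $z_1$ is the image of $\Phi(Z)$ in $J^{2n-1}(X)\otimes\Q$.
\end{itemize}

Let $\mathcal T$ be the kernel of $j^*:R^2f_*\Q\to R^2p_*\Q$, and let $\mathcal N_k\subset R^{2n+k}f_*\Q$ be the subvariation with fibers $N_k$. For $k\geq1$, put
\[
\mathcal P_k=\ker\big(R^{2n-k}f_*\Q\longrightarrow\mathcal Hom(\mathcal T^{\otimes k},R^{2n+k}f_*\Q/\mathcal N_k)\big),
\]
and put $\mathcal P_k=0$ for $k\leq0$. At every point of $M$ the fiber of $\mathcal T$ contains $T$, so the fiber of $\mathcal P_k$ is contained in $P_k$.

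\begin{prop}\label{Key}
If the fibers of $\mathcal Z$ are homologically trivial, there is a decomposition of $R_{\mathcal X}$ for which $z_k\in\Ext^k(\Q,\mathcal P_k(n))$ for all $k$.
\end{prop}
\begin{proof}
Put $C=R_{\mathcal X}(n)[2n]$ and $\mathcal H^i=R^{2n+i}f_*\Q(n)$, so that $z$ is a morphism $\Q\to C$. Start from any decomposition. It provides projections $\pi_i:C\to\mathcal H^i[-i]$ and a morphism $u:\mathcal T[-2]\to R_{\mathcal X}$ inducing the inclusion in degree $2$.

The morphism $j^*u:\mathcal T[-2]\to R_{\mathcal L}$ factors through $\tau_{\leq2}R_{\mathcal L}$. Its composite with $\tau_{\leq2}R_{\mathcal L}\to R^2p_*\Q[-2]$ is zero by the definition of $\mathcal T$. It therefore lifts to a morphism
\[
\nu:\mathcal T[-2]\longrightarrow\tau_{\leq1}R_{\mathcal L}.
\]
For $k\geq1$, multiply $k$ times by $u$ and project:
\[
\mathcal T^{\otimes k}[-2k]\otimes C\xrightarrow{\ u^k\cup\ }C\xrightarrow{\ \bar\pi_k\ }(\mathcal H^k/\mathcal N_k(n))[-k].
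\]
Here $\bar\pi_k$ is $\pi_k$ followed by the quotient map. By duality we obtain
\[
\rho_k:C\longrightarrow\mathcal W_k[k],\qquad \mathcal W_k=\mathcal Hom(\mathcal T^{\otimes k},\mathcal H^k/\mathcal N_k(n)).
\]

We claim that $\rho_k\circ z=0$. By the projection formula, $u^k\cup z=j_*(m\,(j^*u)^k)$. Thus $\rho_k\circ z$ is adjoint to the composite
\begin{equation}\label{Factor}
\mathcal T^{\otimes k}[-2k]\xrightarrow{\nu^{\otimes k}}(\tau_{\leq1}R_{\mathcal L})^{\otimes k}\xrightarrow{m\,\cup}R_{\mathcal L}\xrightarrow{j_*}C\xrightarrow{\bar\pi_k}(\mathcal H^k/\mathcal N_k(n))[-k].
\end{equation}
The second object of (\ref{Factor}) has cohomology in degrees at most $k$, equal to $(R^1p_*\Q)^{\otimes k}$ in degree $k$. A morphism from it to an object concentrated in degree $k$ is determined by its effect in that degree. Here this effect is zero by the definition of $\mathcal N_k$, the function $m$ being absorbed in one of the factors. This proves the claim.

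In degree $-k$, the morphism $\rho_k$ induces the map $\mathcal H^{-k}\to\mathcal W_k$ with kernel $\mathcal P_k(n)$. By semisimplicity, we may write $\mathcal H^{-k}=\mathcal P_k(n)\oplus\mathcal P'_k$ and choose a retraction of $\mathcal W_k$ onto $\mathcal P'_k$. Composing with it gives
\[
\rho'_k:C\longrightarrow\mathcal P'_k[k],
\]
which induces the projection in degree $-k$ and satisfies $\rho'_k\circ z=0$. For $k\leq0$, put $\mathcal P'_k=\mathcal H^{-k}$ and $\rho'_k=\pi_{-k}$. Again $\rho'_k\circ z=0$: for $k=0$ this is homological triviality, and for $k<0$ there are no extensions of negative degree.

Finally let $\rho''_k:C\to\mathcal P_k(n)[k]$ be $\pi_{-k}$ followed by the projection. The morphism
\[
(\rho''_k,\rho'_k)_k:C\longrightarrow\bigoplus_k(\mathcal P_k(n)\oplus\mathcal P'_k)[k]
\]
induces the identity on cohomology objects. It is therefore a decomposition, and in it $z$ has no component along any $\mathcal P'_k$.
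\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take the decomposition of Proposition~\ref{Key}. The fibers of $\mathcal P_k$ lie in $Q_k$, which has Hodge coniveau at least $n-k$ by Lemma~\ref{Types}. If $H^1(L)=0$, then all the $N_k$ vanish. By the same lemma so do the $P_k$, and $z=0$.
\end{proof}

\section{Kuga-Satake Factors}\label{S2}

\subsection*{Spin Representations}

Let $U$ be a hyperbolic plane. By Looijenga-Lunts and Verbitsky~\cite{LL,Verbitsky} (see~\cite{GKLR} for the statement over $\Q$), the Lie algebra $\so(H^2(X)\oplus U)$ acts on $H^*(X)$. It contains the operator $h$ acting on $H^i(X)$ by $i-2n$. Its part of degree $2$ is $H^2(X)$, acting by cup product, and its part of degree $0$ is $\so(H^2(X))\oplus\Q h$. The operator $w$ acting on $H^{a,b}(X)$ by $\sqrt{-1}(a-b)$ belongs to $\so(H^2(X))_{\mathbb R}$. It kills $T^\perp$, so it belongs to $\so(T)_{\mathbb R}$. We shall use the subalgebra
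\[
\mathfrak g=\so(T\oplus U),
\]
whose part of degree $2$ is $T$.

We say that a representation of an orthogonal Lie algebra is \emph{of spin type} if its complexification is a sum of spin or half-spin representations.

\begin{lmm}\label{Clifford}
Let $V$ be a rational representation of $\so(T)$ of spin type, with the Hodge structure of weight $1$ defined by $w$. Then $V$ is a direct summand of a power of $H^1(KS(X))$.
\end{lmm}
\begin{proof}
The enveloping algebra of $\so(T)$ surjects onto the even Clifford algebra $C^+(T)$. The kernel acts trivially on $V_\C$, so $V$ is a left $C^+(T)$-module. As $C^+(T)$ is semisimple, $V$ is a summand of a free module. This splitting respects the Hodge structures, because that of $H^1(KS(X))=C^+(T)$ is given by left multiplication by the image of $w$.
\end{proof}

\begin{lmm}\label{Spin}
Let $H$ be a finite dimensional $\mathfrak g$-module, graded by the eigenvalues of $h$, and let $H_{sp}$ be its largest submodule of spin type. Then
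\[
H_{sp}=\{\gamma\in H_{-1}:T^2\gamma=0\}\oplus\{\eta\in H_1:T\eta=0\}.
\]
\end{lmm}
\begin{proof}
We work over $\C$. Choose the usual coordinates on weights so that $h$ acts on the weight $\mu$ by $2\mu_1$. The eigenvalues of $h$ on $H_{sp}$ are $\pm1$, which gives one inclusion.

Conversely, $\{\eta\in H_1:T\eta=0\}$ is an $\so(T)$-module. Its highest weight vectors are highest weight vectors for $\mathfrak g$, with $\mu_1=\frac12$. Dominance and integrality force $\mu=(\frac12,\dots,\frac12,\pm\frac12)$, so this space lies in $H_{sp}$. Now let $\gamma\in H_{-1}$ be killed by $T^2$, and let $a\in T$ be nonisotropic. Then $a\gamma\in H_{sp}$. The elements $a$ and $h$ belong to an $\mathfrak{sl}_2$-triple of $\mathfrak g$, so $a$ is injective in degree $-1$ on $H/H_{sp}$. Hence $\gamma\in H_{sp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Lemma~\ref{Spin} to $H^*(X)$. The two summands of $H_{sp}$ are $\so(T)$-modules of spin type. The first is $Q_1$, and the second contains $N_1$. By Lemma~\ref{Clifford}, $Q_1(n-1)$ and $N_1(n)$ are Hodge substructures of a power of $H^1(KS(X))$. This proves the assertion on $J_{Lag}(X)$.

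Proposition~\ref{Key}, with $M$ a point, shows that a nonzero multiple of $\Phi(Z)$ lies in the subtorus attached to $P_1\subset Q_1$. This gives (a). The hypothesis of (b) is Poincaré dual to the equality $N_1=0$, which implies $P_1=0$ by Lemma~\ref{Types}. Finally $N_1(n)$ is a quotient of $H^1(L)$. If it is nonzero, some $\Alb(L_i)$ therefore shares an isogeny factor with $KS(X)$.
\end{proof}

\subsection*{Vanishing}

The next lemma rests on a variant of the universal property of the Kuga-Satake construction due to van Geemen and Voisin~\cite{vGV}.

\begin{lmm}\label{Tate}
Under $(*)$, the Hodge structures $N_k$ and $P_k$ consist of Hodge classes for all $k\geq1$. In particular they vanish for $k$ odd.
\end{lmm}
\begin{proof}
Let $\mathfrak h$ be the Lie algebra of the Hodge group of $T\oplus H^1(L)$. It is reductive, and it is the smallest rational Lie algebra whose real span contains the Hodge operator $w$ of $T\oplus H^1(L)$. It surjects onto the simple Lie algebra $\so(T)$, so $\mathfrak h=\mathfrak s\oplus\mathfrak h'$, where $\mathfrak s\cong\so(T)$ and $\mathfrak h'$ kills $T$. Write $w=w_{\mathfrak s}+w'$ accordingly.

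We claim that $\mathfrak s$ kills $H^1(L)$. Otherwise, let $V\subset H^1(L)$ be a simple rational $\mathfrak h$-submodule on which $\mathfrak s$ acts nontrivially. Then $V^{\mathfrak s}=0$. Each simple constituent of $V_\C$ is thus of the form $V'\otimes V''$, where $V'$ is an $\mathfrak s_\C$-module of highest weight $\mu\neq0$ and $V''$ is an $\mathfrak h'_\C$-module. Both $2\mu_1$ and $-2\mu_1$ are eigenvalues of $w_{\mathfrak s}/\sqrt{-1}$ on $V'$, and $\mu_1\geq\frac12$. But the eigenvalues of $w/\sqrt{-1}$ on $V$ are $\pm1$. Hence $\mu_1=\frac12$, and the semisimple operator $w'$ is zero on $V''$. So $V$ is of spin type, with Hodge structure defined by $w_{\mathfrak s}$. By Lemma~\ref{Clifford} this contradicts $(*)$.

Let $\mathfrak h$ act on $H^*(X)$ through $\so(T)$. The map $H^1(L)^{\otimes k}\to H^{2n+k}(X)$ is rational and commutes with $w$, so it commutes with $\mathfrak h$. By the claim, $\so(T)$ kills its image $N_k$. Thus $w=0$ on $N_k$. The assertion for $P_k$ follows from Lemma~\ref{Types}.
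\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Hodge numbers are constant in a variation, so the first assertion follows from Lemma~\ref{Tate}.

For the second, we may shrink $M$. By the trace map, we may also pass to a finite étale cover. A polarized variation of Hodge classes with an integral structure has finite monodromy. We may thus assume that $\mathcal P_k=0$ for $k$ odd, and that $\mathcal P_{2l}(n)$ is a sum of copies of $\Q(l)$. The coordinates of $z_{2l}$ then lie in $H^{2l}_{\mathcal H}(M,\Q(l))$. We make them vanish by induction on $l\geq1$.

The group $H^2_{\mathcal H}(M,\Q(1))$ is an extension of $\Hom(\Q,H^2(M)(1))$ by $\Ext^1(\Q,H^1(M)(1))$. Both groups come from a smooth projective compactification of $M$. By the Lefschetz theorem on $(1,1)$-classes, $H^2_{\mathcal H}(M,\Q(1))$ is therefore spanned by divisor classes. So $z_2$ vanishes after shrinking $M$.

Let $l\geq2$, and assume that $z_k=0$ for $k<2l$. The Hodge classes of degree $2n+2l$ on a very general fiber are algebraic. This holds either by hypothesis, or because $2n+2l\geq4n-2$ when $n\leq3$. They are in perfect duality with the Hodge classes of degree $2n-2l$. After shrinking $M$ and passing to a finite étale cover, we therefore find cycles $\mathcal V_i\in CH^{n+l}(\mathcal X)_\Q$ whose fiberwise classes give the coordinate functions on $\mathcal P_{2l}$.

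The classes of $\mathcal Z$ and $\mathcal V_i$ factor through $\tau_{\leq2n-2l}R_{\mathcal X}$ and $\tau_{\leq2n+2l}R_{\mathcal X}$. The pairing of these truncations into $R^{4n}f_*\Q[-4n]$ factors through their top cohomology objects. It follows that the $i$-th coordinate of $z_{2l}$ is the class of $f_*(\mathcal Z\cdot\mathcal V_i)\in CH^l(M)_\Q$. It vanishes on a dense open subset, since $l>0$.
\end{proof}

\section{Chow Groups}\label{S3}

This section, and only this one, assumes the Bloch-Beilinson conjecture and the generalized Hodge conjecture for all smooth complex projective varieties. We take the former in Murre's equivalent form~\cite[Section 5]{Jannsen}. Chow motives with rational coefficients then have the following properties.
\begin{itemize}
\item[(i)] Each $h(Y)$ is a sum of motives $h^i(Y)$ of weight $i$, and $CH^r(h^i(Y))=0$ for $i<r$.
\item[(ii)] There is no nonzero morphism from a motive of weight $a$ to a motive of weight $b>a$.
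\item[(iii)] Morphisms between motives of the same weight are the same as morphisms between their Hodge structures.
\end{itemize}
Property (ii) and the injectivity in (iii) are~\cite[Proposition 5.8]{Jannsen}. The surjectivity in (iii) is the Hodge conjecture.

\begin{proof}[Proof of Proposition~\ref{Chow}]
By (iii), the Hodge structures $T$, $N_k$ and $P_k$ define direct summands $\mathsf t$, $\mathsf n_k$ and $\mathsf p_k$ of $h(X)$. We follow the proof of Proposition~\ref{Key}, with $C=h(X)(n)$ and with weights in place of degrees.

By (ii) and (iii), $j^*:\mathsf t\to h(L)$ takes its values in $h^0(L)\oplus h^1(L)$. The $k$-th tensor power of this motive has weights at most $k$. Its map to $(h^{2n+k}(X)/\mathsf n_k)(n)$ is zero in weights less than $k$ by (ii), and in weight $k$ by (iii). So the analogue of (\ref{Factor}) vanishes. The components of $Z:\mathbf 1\to C$ of nonnegative weight vanish by (ii), (iii) and homological triviality. The morphism $(\rho''_k,\rho'_k)_k$ is triangular with respect to the weights, with identities on the diagonal, so it is invertible. We conclude that $Z$ lies in the image of $\bigoplus_{k\geq1}CH^n(\mathsf p_k)$ under a morphism $\bigoplus\mathsf p_k\to h(X)$.

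For $k>n$, we have $CH^n(\mathsf p_k)=0$ by (i). Let $1\leq k\leq n$. By Lemma~\ref{Types} and the generalized Hodge conjecture, $P_k(n-k)$ is a summand of $H^k(Y)$ for a smooth projective, possibly disconnected, variety $Y$. By the Lefschetz hyperplane theorem we may take $Y$ of dimension $k$. Then $\mathsf p_k(n)$ is a summand of $h^k(Y)(k)$ by (iii). Every element of $CH^n(\mathsf p_k)$ is thus the image under a correspondence of a homologically trivial $0$-cycle on $Y$. Such a cycle is algebraically trivial, and the first assertion follows.

Under $(*)$, Lemma~\ref{Tate} and (iii) show that $\mathsf p_k(n)$ is zero for $k$ odd, and is a sum of copies of $\mathbf 1(k/2)$ for $k$ even. Hence $CH^n(\mathsf p_k)=0$ for all $k\geq1$. If $H^{1,0}(L)=0$, all the $\mathsf p_k$ vanish.
\end{proof}

\section{Jacobi Inversion on Generalized Kummer Varieties}\label{S4}

Let $A$ be an abelian surface of Picard number $1$. It is isogenous to the Jacobian of a curve of genus $2$. Embed this curve using a Weierstrass point, and let $C\subset A$ be its image. Then
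\begin{equation}\label{Hyper}
[c]+[-c]=2[0]\quad\text{in }CH_0(A)\text{ for all }c\in C.
\end{equation}
Put $\theta=[C]$. The transcendental part $T$ of $H^2(K_n(A))$ is identified with $\theta^\perp\subset H^2(A)$. We first solve the inversion problem on abelian varieties isogenous to powers of $A$.

\subsection*{Translates of Products of Curves}

Let $\Lambda$ be a positive definite lattice of rank $r\geq1$, and let $Y=A\otimes\Lambda$. Tensoring with the form of $\Lambda$ gives a map $T\to H^2(Y)$, and in particular a symplectic form on $Y$. An orthogonal basis $g_1,\dots,g_r\in\Lambda$ of $\Lambda_\Q$ defines an isogeny $g:A^r\to Y$. Under it, $a\in T$ pulls back to $\sum d_l\,pr_l^*a$, where $d_l=(g_l,g_l)$. Hence $L_g=g(C^r)$ and its translates are Lagrangian.

The map $y\mapsto\Phi((L_g+y)-L_g)$ is a homomorphism $Y\to J^{2r-1}(Y)$. On first homology it is, up to sign, the contraction $v\mapsto v\lrcorner[L_g]$.

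\begin{prop}\label{Span}
The classes $v\lrcorner[L_g]$, for $v\in H_1(Y)$ and $g$ as above, span
\[
Q_1(Y)=\{\gamma\in H^{2r-1}(Y):T^2\gamma=0\}.
\]
\end{prop}
\begin{proof}
Let $E$ be their complex span. Contraction is a derivation and $T\cdot[L_g]=0$, so $E\subset Q_1(Y)_\C$. The space $E$ is stable under $O(\Lambda_\Q)$, hence under its Zariski closure $O_r(\C)$.

Fix one $g$ and rescale its vectors over $\C$ to have length $1$. This identifies $H=H^*(Y,\C)$ with $H^*(A,\C)^{\otimes r}$, with $T$ acting diagonally, and
\begin{equation}\label{Seed}
\theta^{\otimes(r-1)}\otimes H^1(A,\C)\subset E.
\end{equation}
Put $V=H^{even}(A,\C)$ and $S=H^{odd}(A,\C)$. The Looijenga-Lunts algebra of $A$ is $\so(V)=\so_8$, and $S$ is a half-spin representation~\cite{LL}. The stabilizer of $\theta$ is $\mathfrak g_\C=\so_7$, and $S$ restricts to its spin representation. By Lemma~\ref{Spin}, $Q_1(Y)_\C$ is spanned by the images of $H^1(A,\C)\subset S$ under the elements of $\Hom_{\so_7}(S,H)$. In view of (\ref{Seed}), it suffices to show that
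\[
s:\alpha\longmapsto\theta^{\otimes(r-1)}\otimes\alpha
\]
generates $\Hom_{\so_7}(S,H)$ as an $O_r$-module.

Skew Howe duality~\cite{Howe} states that
\[
H=\textstyle\bigwedge^*(\C^4\otimes\C^r)=\bigoplus_\mu V_\mu\otimes E_\mu,
\]
where the $V_\mu$ are pairwise distinct simple $\so_8$-modules, indexed by their highest weights, and the $E_\mu$ are pairwise distinct simple $O_r$-modules. By the branching rule, $\Hom_{\so_7}(S,V_\mu)$ has dimension $1$ if
\begin{equation}\label{Weights}
\mu=(b+\tfrac12,\tfrac12,\tfrac12,\pm\tfrac12),\qquad b\in\mathbb Z_{\geq0},
\end{equation}
and is zero otherwise. So we must show that $s$ has a nonzero component for every $\mu$ of the form (\ref{Weights}) occurring in $H$. Equivalently, every such $V_\mu$ must occur in the $\so_8$-module generated by $s(S)$.

This module contains $x^{\otimes(r-1)}\otimes S$ for all $x$ in the $Spin_8$-orbit of $\theta$. Every nonisotropic vector is proportional to such an $x$, so the module is $\Sym^{r-1}V\otimes S$. Now $\Sym^{r-1}V$ is the sum of the $V_{(c,0,0,0)}$ with $0\leq c\leq r-1$ and $c\equiv r-1\pmod2$. Moreover $V_{(c,0,0,0)}\otimes S$ has a constituent of the form (\ref{Weights}) with $b=c$, and another with $b=c-1$ if $c\geq1$. Thus every value $0\leq b\leq r-1$ occurs in $\Sym^{r-1}V\otimes S$.

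On the other hand, a weight (\ref{Weights}) of $H=(V\oplus S)^{\otimes r}$ comes from a tensor product with an odd number of factors $S$. This forces $b\leq r-1$. It also forces the class of $\mu$ in the quotient $(\mathbb Z/2)^2$ of the weight lattice by the root lattice to be $[S]+(r-1)[V]$. The sign in (\ref{Weights}) is therefore determined by $b$, and we have found all the required $V_\mu$.
\end{proof}

\subsection*{Passage to the Generalized Kummer Variety}

Let $X=K_n(A)$. For a partition $\lambda=(\lambda_0,\dots,\lambda_r)$ of $n+1$, put
\[
Y_\lambda=\{x\in A^{r+1}:\textstyle\sum\lambda_ix_i=0\}.
\]
Its components are translates by torsion points of $A\otimes\Lambda$, where $\Lambda=\{x\in\mathbb Z^{r+1}:\sum\lambda_ix_i=0\}$ carries the form $\sum\lambda_ix_i^2$. Let $\Gamma_\lambda\subset Y_\lambda\times X$ be the closure of the set of pairs $(x,\xi)$ such that the $x_i$ are distinct and $\xi$ has cycle $\sum\lambda_i[x_i]$. The fiber over such an $x$ is a product of punctual Hilbert schemes, irreducible of dimension $n-r$ by~\cite{Briancon}. By~\cite{GS,dCM}, these correspondences induce an isomorphism
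\begin{equation}\label{Strata}
\bigoplus_\lambda H^{*-2(n-r)}(Y_\lambda)^{\mathrm{Aut}(\lambda)}\xrightarrow{\ \sim\ }H^*(X).
\end{equation}
The classes of $T$ come from the symmetric product $A^{(n+1)}$, so (\ref{Strata}) commutes with their action.

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $Y$ be a component of some $Y_\lambda$ with $r\geq1$, with a torsion point as origin. Let $\Gamma$ be the part of $\Gamma_\lambda$ over it, and let $g$ be as above. By Kleiman's transversality theorem, for general $y\in Y$ the cycle $Z_{g,y}=\Gamma_*(L_g+y)$ is a positive multiple of an irreducible subvariety of dimension $n$. It is Lagrangian, since the symplectic forms of $X$ and $Y$ have the same pull-back to a desingularization of $\Gamma$. There is a homomorphism $\psi_g:Y\to J^{2n-1}(X)$ such that
\begin{equation}\label{Psi}
\Phi(Z_{g,y}-Z_{g,y'})=\psi_g(y-y').
\end{equation}
By (\ref{Strata}), $Q_1$ is the sum of the spaces $\Gamma_*Q_1(Y)$. Proposition~\ref{Span} then shows that the sum of finitely many $\psi_g$, for various $Y$, maps onto $J_{Lag}(X)$. Every point of $Y$ is a difference of two general points, so (\ref{Psi}) gives the required algebraically trivial cycles. The partition $(n,1)$ contributes a copy of $H^1(A)$ to $Q_1$, so $J_{Lag}(X)\neq0$.

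A torsion point of $J_{Lag}(X)$ lifts to a torsion point of the product of the varieties $Y$, and a torsion point of $Y$ is a difference of two general torsion points. It remains to check that $Z_{g,y}$ is supported on a constant cycle subvariety when $y$ is torsion. The computation is of the type introduced by Lin~\cite{Lin}.

By~\cite{Beauville}, there is a homomorphism $\ell:A\to CH_0(A)_\Q$ such that $[x]=[0]+\ell(x)+\frac12\ell(x)^{*2}$, where $*$ is the Pontryagin product. It kills torsion points, and (\ref{Hyper}) says that $\ell(c)^{*2}=0$ for $c\in C$. A point $\xi$ of $Z_{g,y}$ has cycle $\sum\lambda_i[x_i]$, where $x_i$ differs from $\sum_lg_{il}c_l$ by a torsion point, and $c_l\in C$. The vectors $g_l=(g_{il})_i$ are orthogonal and $\sum\lambda_ix_i=0$, so
\[
\sum_i\lambda_i[x_i]=(n+1)[0]+\tfrac12\sum_ld_l\,\ell(c_l)^{*2}=(n+1)[0]\quad\text{in }CH_0(A)_\Q.
\]
This class determines the class of $\xi$ in $CH_0(X)$. Indeed, by inclusion-exclusion, the symmetrization of a point $(a_0,\dots,a_n)$ of $A^{n+1}$ is a universal combination of products of diagonal push-forwards of $\sum[a_i]$. The kernel $A_0^{n+1}$ of the sum map is an isogeny factor of $A^{n+1}$, so its rational $0$-cycles inject. Finally $CH_0(X)_\Q=CH_0(A_0^{n+1})_\Q^{\mathfrak S_{n+1}}$ by~\cite{dCM}, and $CH_0(X)$ is torsion free by~\cite{Roitman}.
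\end{proof}

Theorems~\ref{T1} and~\ref{T4} together give the following.

\begin{cor}
Let $X$ be as in Theorem~\ref{T4}. The Abel-Jacobi invariants of homologically trivial Lagrangian cycles span exactly $J_{Lag}(X)\otimes\Q$ in $J^{2n-1}(X)\otimes\Q$. Every such cycle has a nonzero multiple with the same Abel-Jacobi invariant as an algebraically trivial Lagrangian cycle.
\end{cor}

\begin{rmk}
For $n\geq3$, the torus $J_{Lag}(X)$ is strictly smaller than $J^{2n-1}(X)$. Indeed $H^{n+1,n-2}(X)\cong H^{n-1,n-2}(X)$, and the latter contains a copy of $H^{2,1}(X)\neq0$ by the hard Lefschetz theorem.

For $\lambda=(n,1)$, the subvarieties $Z_{g,y}$ are those attached in~\cite[Section 4]{Bai} to the curves $C+y$. Letting $y$ run over torsion points gives infinitely many constant cycle Lagrangian subvarieties with the same integral class and distinct Abel-Jacobi invariants. Rational coefficients are therefore necessary in Voisin's conjecture.
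\end{rmk}

\end{document}
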